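\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{xspace}

\newtheorem{mylemma}{Lemma}
\newtheorem{mytheorem}{Theorem}
\newtheorem{mycorollary}{Corollary}
\newtheorem{myfact}{Fact}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}
\newtheorem{myremark}{Remark}

\newcommand{\NF}{\textnormal{\textsf{NF}}\xspace}
\newcommand{\NFO}{\textnormal{\textsf{NFO}}\xspace}
\newcommand{\Count}{\textnormal{\textsf{Counting}}\xspace}
\newcommand{\Nats}{\mathbb{N}}
\newcommand{\pow}[1]{\mathrm{pow}(#1)}
\newcommand{\nd}{\mathrm{node}}
\newcommand{\pl}{\mathrm{place}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\sng}{\mathrm{sng}}
\newcommand{\Con}{\mathrm{Con}}

\begin{document}

\title{Failure of the permutation conjecture for\\ universal-existential sentences in\\ Quine's New Foundations}
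\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many independence results for Quine's set theory \NF are obtained by permuting the membership relation of a given model. A conjecture of Dawar, Forster, and McKenzie asserts that this method is complete for unstratified universal-existential sentences: when \NF leaves such a sentence undecided, both its consistency and its independence can be shown by permutations.

We refute both halves of the conjecture, each by a sentence with three universal and three existential quantifiers.

We also prove that the independence half becomes true when the given model has standard natural numbers. It follows that \NF has exactly the same universal-existential theorems as its weak fragment \NFO.
\end{abstract}

\section*{Introduction}

Quine's New Foundations (\NF) \cite{Qui37} is the set theory whose axioms are extensionality and comprehension for stratified formulae.\footnote{The monograph \cite{For95} is our general reference on \NF.} For a long time no model of it was known, and independence results had to be proved by turning one hypothetical model into another. The standard tool is the Rieger--Bernays permutation method, brought to \NF by Scott \cite{Sco62} and developed by Henson \cite{Hen73}. Given a permutation $\pi$ of the universe, one reads $x\in y$ as $x\in\pi(y)$. The result is again a model of \NF, in which unstratified sentences may have changed their truth value. In this way Scott showed that \NF does not decide whether there is a set $x$ with $x=\{x\}$. The consistency of \NF has since been proved by Holmes and Wilshaw \cite{HW}, whose work also yields an $\omega$-model.

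The study of \NF by quantifier prefix goes back to Hinnion \cite{Hin75}. He showed that every finite structure embeds in every model of \NF, so that \NF proves every satisfiable existential sentence. Forster \cite{For87} extended the embedding theorem to countable structures.

The next class is that of the universal-existential ($\forall^*\exists^*$) sentences. For it, Dawar, Forster, and McKenzie \cite[Section~1]{DFM17} state a conjecture in two parts. The first part concerns stratified sentences. It is the subject of their paper and of \cite{Rou17}, and it is not our topic. The second part says that unstratified $\forall^*\exists^*$ sentences can always be shown relatively consistent, and independent, by permutations. Sentences that \NF proves or refutes must of course be left aside. The conjecture then consists of the following two assertions about a $\forall^*\exists^*$ sentence $\Phi$ that \NF does not decide.
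\begin{enumerate}
\item[(C)] Every model of \NF has a permutation model in which $\Phi$ is true.
\item[(I)] Every model of \NF has a permutation model in which $\Phi$ is false.
\end{enumerate}
We know of no published proof or refutation of either.

\smallskip

In this paper we show that (C) and (I) are both false (Theorem~\ref{th:false}). The counterexamples are two weak forms of the axiom of foundation:
\begin{enumerate}
\item[$\Phi_{\sng}$:] every nonempty transitive set whose members have at most one element contains $\emptyset$;
\item[$\Phi_{\ord}$:] every nonempty transitive set that is linearly ordered by $\in$ contains $\emptyset$.
\end{enumerate}
Neither is decided by \NF. However, there is a model of \NF all of whose permutation models falsify $\Phi_{\sng}$ and satisfy $\Phi_{\ord}$.

We also prove that (I) fails only because of nonstandard natural numbers. If a $\forall^*\exists^*$ sentence is not a theorem of \NF, then \emph{every} $\omega$-model of \NF has a permutation model in which the sentence is false (Theorem~\ref{th:omega}). It is even enough that the sentence not be a theorem of \NFO, the fragment of \NF that has only the Boolean operations, singletons, and the sets $\{y\mid x\in y\}$. Hence \NF is conservative over \NFO for all $\forall^*\exists^*$ sentences, stratified or not.

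The method behind this positive result has a parallel in computable set theory, from which we take our terminology. To decide Boolean set theory with the unordered Cartesian product, Cantone and Ursino \cite{CU21} record a model in a graph. Its \emph{places} stand for Venn regions, its \emph{nodes} describe where the members of a set lie, and a \emph{target map} lists the places that may receive the sets formed over each node. From a suitable graph that \emph{fulfills} a formula they rebuild a model, by distributing the sets formed over each node among its targets. We distribute the whole universe of a model of \NF in a similar way, and a permutation carries out the distribution. Two new difficulties arise. First, every finite pattern of membership, loops included, occurs among the sets over a node, so the targets must tolerate all of them. We find such targets by combining a Ramsey argument with Cantor's diagonal argument. Second, extensionality may force us to name infinitely many sets, so that we need a coherent sequence of finite graphs rather than a single one.

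\smallskip

Several other ingredients have precedents. Copying a structure into \NF by means of tagged sets is the idea of the embedding theorems in \cite{Hin75,For87}. Parlamento and Policriti \cite{PP91} showed that $\exists^*\forall^*$ sentences can force infinity without foundation. The link between von Neumann ordinals and strongly cantorian sets in permutation models goes back to Henson \cite{Hen73}. Twisting membership by an automorphism originates with Specker \cite{Spe62}, and K\"orner \cite{Kor94} used automorphisms that shift indiscernibles to control the arithmetic of \NF. The work closest to our counterexamples is Forster's \cite{For06}, which relates that arithmetic to permutation models with no small counterexamples to foundation.

\smallskip
\centerline{\rule{5cm}{0.4pt}}
\smallskip

Section~\ref{se:theories} presents the two theories, permutation models, and the results that we quote. In Section~\ref{se:omega} we introduce $\in$-graphs, show that every $\exists^*\forall^*$ sentence consistent with \NFO is fulfilled by one, and turn such a graph into a permutation of any $\omega$-model. Section~\ref{se:false} contains the two counterexamples, and Section~\ref{se:conclusion} lists some remaining questions.

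\section{The theories \NF and \NFO}\label{se:theories}

Our metatheory is \textsf{ZFC}. A \textsc{structure} is a set with a binary relation, written $\in$ when no confusion can arise. Subsets of a structure carry the induced relation. An \textsc{embedding} is an injection that preserves membership and non-membership.

A sentence is $\exists^*\forall^*$ if it has the form $\exists x_1\cdots\exists x_k\forall y_1\cdots\forall y_l\,\theta$, where $\theta$ is quantifier-free in the language $\{\in,=\}$. The $\forall^*\exists^*$ sentences are defined dually.

\subsection{Axioms}

A formula is \textsc{stratified} if its variables can be given integer \textsc{types} so that $x$ and $y$ have the same type in each atom $x=y$, and the type of $y$ exceeds that of $x$ by one in each atom $x\in y$. The theory \NF consists of extensionality and of the existence of $\{x\mid\varphi\}$ for every stratified $\varphi$. All these axioms are stratified sentences. Since distinct variables may take the same value, a parameter can be used at several types in one instance of comprehension.

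We write $V$ for the universal set. The theory \NF proves that $V$ is infinite \cite{Spe53}, and it has an ordered pair $\langle x,y\rangle$ of the same type as $x$ and $y$. A \textsc{function} is a set of such pairs, so its arguments and values have the same type.

The theory \NFO (see \cite{For87}) consists of extensionality and of the existence of
\[
\emptyset,\qquad \{y\mid y\notin x\},\qquad x\cup z,\qquad \{x\},\qquad B(x):=\{y\mid x\in y\}
\]
for all $x$ and $z$. It is a finitely axiomatized subtheory of \NF. Its models are infinite, since $\emptyset,\{\emptyset\},\{\{\emptyset\}\},\ldots$ are pairwise distinct.

\subsection{Natural numbers}

In \NF, a cardinal is the set of all sets of a given size, and $\Nats$ is the set of finite cardinals. If $x\in n$, then $Tn$ denotes the cardinal of $\{\{u\}\mid u\in x\}$. The relation $m=Tn$ is defined by a stratified formula in which $m$ is one type above $n$. Rosser's axiom \Count states that $Tn=n$ for all $n\in\Nats$. We shall use the following well-known consequence of it.

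\begin{mylemma}\label{le:subversion}
Assume \NF and \Count. Then $\{x\mid\varphi\}$ exists whenever $\varphi$ becomes stratified once different occurrences of a variable restricted to $\Nats$ are allowed different types.
\end{mylemma}
\begin{proof}
Replace each occurrence of such a variable $n$ by $T^in$, for a suitable $i\in\mathbb{Z}$. This shifts its type by $i$ and does not change its value.
\end{proof}

An \textsc{$\omega$-model} is a model of \NF all of whose natural numbers are standard. We identify its $\Nats$ with $\omega$. An $\omega$-model satisfies \Count, because \NF proves $Tn=n$ for each numeral $n$. Moreover, arithmetical formulae, possibly with subsets of $\Nats$ as parameters, are stratified and have their true meaning in it.

\begin{myfact}[Holmes and Wilshaw]\label{fa:HW}
\NF has an $\omega$-model.\footnote{See the main theorem of \cite{HW} together with the subsection on $\alpha$-models of that paper.}
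\end{myfact}

\begin{myfact}[Orey \cite{Ore64}]\label{fa:Orey}
$\NF+\Count$ proves $\Con(\NF)$.
\end{myfact}

\subsection{Permutation models}

Let $M\models\NF$, and let $\pi$ be an element of $M$ that is, in $M$, a bijection from $V$ onto $V$. We call $\pi$ a \textsc{permutation of $M$}. The \textsc{permutation model} $M^\pi$ has the same domain as $M$ and the membership relation
\[
x\in^\pi y\quad\Longleftrightarrow\quad M\models x\in\pi(y).
\]

\begin{myfact}[Scott \cite{Sco62}, Henson \cite{Hen73}]\label{fa:perm}
$M^\pi$ is a model of \NF.
\end{myfact}

For a sentence $\Phi$, let $\Diamond\Phi$ be the sentence stating that, for some permutation $\pi$ of $V$, $\Phi$ holds when $\in$ is read as $\in^\pi$. Thus $M\models\Diamond\Phi$ if and only if some permutation model of $M$ satisfies $\Phi$. By the completeness theorem, (C) says that $\NF\vdash\Diamond\Phi$, and (I) says that $\NF\vdash\Diamond\neg\Phi$.

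\section{The permutation method over $\omega$-models}\label{se:omega}

Throughout this section, $\Psi$ is a sentence $\exists x_1\cdots\exists x_k\forall y_1\cdots\forall y_l\,\theta(\bar x,\bar y)$ with $\theta$ quantifier-free. We write $[j]$ for $\{0,\ldots,j-1\}$.

\subsection{$\in$-graphs}

Let $K$ be a finite subset of a structure. Each element $s$ of the structure has a \textsc{node} and a \textsc{place} over $K$:
\[
\nd(s):=\{c\in K\mid c\in s\},\qquad \pl(s):=\{c\in K\mid s\in c\}.
\]
The place of $s$ names the Venn region of $K$ in which $s$ lies. The node and the place together describe all membership relations between $s$ and $K$.

\begin{mydef}
Let $K$ be a finite structure. A \textsc{target map} over $K$ is a map $\TT$ that assigns to each node $A\subseteq K$ a nonempty set $\TT(A)$ of places $Z\subseteq K$, called the \textsc{targets} of $A$.

A \textsc{$\TT$-extension} of $K$ is a finite structure $F$ that has $K$ as a substructure and satisfies $\pl(b)\in\TT(\nd(b))$ for every $b\in F\setminus K$. The elements of $F\setminus K$ are the \textsc{new points} of $F$.
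\end{mydef}

No condition is imposed on membership among the new points. We regard a function $t\colon\pow{K}\to\pow{K}$ as a target map with exactly one target for each node.

\begin{mydef}[$\in$-graphs]
An \textsc{$\in$-graph} consists of a binary relation $E$ on $\omega$ and of a target map $\TT_j$ over $([j],E)$ for each $j\in\omega$, such that:
\begin{enumerate}[label=(\alph*)]
\item $E$ is \textsc{extensional}: the sets $\{i\mid i\,E\,n\}$, for $n\in\omega$, are pairwise distinct;
\item the maps are \textsc{coherent}: if $Z\in\TT_{j+1}(A)$, then $Z\cap[j]\in\TT_j(A\cap[j])$.
\end{enumerate}
The graph is \textsc{arithmetical} if the relations $i\,E\,n$ and $Z\in\TT_j(A)$ are arithmetical, with finite sets coded by numbers.
\end{mydef}

\begin{mydef}[Fulfillment]
An $\in$-graph \textsc{fulfills} $\Psi$ if there are $c_1,\ldots,c_k\in\omega$ such that, for every $j$ greater than all the $c_i$, every $\TT_j$-extension of $([j],E)$ satisfies $\forall\bar y\,\theta(\bar c,\bar y)$.
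\end{mydef}

\subsection{From a model of \NFO to a fulfilling graph}

It would not do to declare $Z$ a target of $A$ whenever some set of the model has node $A$ and place $Z$. The sets with that node and place may be too few to realize all patterns of membership. To select the right targets we need a standard Ramsey lemma (cf.\ \cite{Fol70}). By a \textsc{digraph} we mean a nonempty finite set with an irreflexive relation $\to$.

\begin{mylemma}\label{le:Folkman}
For every digraph $D$ and every $r\geq1$ there is a digraph $H_r$ such that every coloring of the vertices of $H_r$ with $r$ colors has a monochromatic induced copy of $D$.
\end{mylemma}
\begin{proof}
Let $H_1:=D$. Obtain $H_{r+1}$ by replacing each vertex of $D$ with a copy of $H_r$, and joining vertices of different copies as in $D$. If some copy of $H_r$ misses the last color, induction applies to it. Otherwise, pick a vertex of the last color in each copy. These vertices induce a copy of $D$.
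\end{proof}

Let $N\models\NFO$ and let $K\subseteq N$ be finite. We call a function $t\colon\pow{K}\to\pow{K}$ \textsc{safe} if every $t$-extension of $K$ with at most $l$ new points has an embedding into $N$ that fixes $K$ pointwise.

\begin{mylemma}\label{le:safe}
For every model $N$ of \NFO and every finite $K\subseteq N$, there is a safe function.
\end{mylemma}
\begin{proof}
Let $D$ be the disjoint union of all digraphs with at most $\max(l,2)$ vertices, taken up to isomorphism. Let $r$ be the number of functions from $\pow{K}$ to $\pow{K}$, and let $H:=H_r$ be as in Lemma~\ref{le:Folkman}. Nodes and places below are taken over $K$.

Consider the elements of $N$ obtained from $\emptyset$ by taking singletons an even number of times. There are infinitely many, and none is a member of any of them. So we can pick among them distinct \emph{tags} $a_u$, for $u\in H$, that lie outside $K$ and all have the same place. Let $W$ be the set of tags. Then $|W|\geq2$, no tag has a member in $W$, and each element of $K$ contains either all tags or none.

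For $A\subseteq K$, $u\in H$, and $Q\subseteq\pow{K}$, let $e(A,u,Q)$ be the element of $N$ whose members are:
\begin{enumerate}[label=-]
\item the tag $a_u$ and the elements of $A$;
\item each $s\notin K\cup W$ whose only member in $W$ is some $a_w$ with $w\to u$;
\item each $s\notin K\cup W$ whose only member in $W$ is $a_u$ and whose place is in $Q$.
\end{enumerate}
This set exists in $N$, being a Boolean combination of finitely many singletons, sets $B(a_w)$, and elements of $K$.

The only member of $e(A,u,Q)$ in $W$ is $a_u$. Hence $e(A,u,Q)\notin K\cup W$, and sets with different indices $u$ are different. The node of $e(A,u,Q)$ is $A$. Moreover,
\begin{align}
e(A',w,Q')\in e(A,u,Q)&\iff w\to u\qquad(\text{for }w\neq u),\label{eq:arc}\\
e(A,u,Q)\in e(A,u,Q)&\iff \pl(e(A,u,Q))\in Q.\label{eq:loop}
\end{align}

Next we deal with loops. Fix $A$ and $u$, write $g(Q):=\pl(e(A,u,Q))$, and put
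\[
Q^+:=\{g(Q)\mid Q\subseteq\pow{K},\ g(Q)\notin Q\}.
\]
If $g(Q^+)\notin Q^+$, the definition of $Q^+$ gives $g(Q^+)\in Q^+$. So $g(Q^+)\in Q^+$ in any case, and therefore there is $Q^-$ with $g(Q^+)=g(Q^-)\notin Q^-$. Put
\[
e^+(A,u):=e(A,u,Q^+),\qquad e^-(A,u):=e(A,u,Q^-),\qquad t_u(A):=g(Q^+).
\]
Both $e^+(A,u)$ and $e^-(A,u)$ have node $A$ and place $t_u(A)$. By \eqref{eq:loop}, the first is a member of itself and the second is not.

Finally, color each vertex $u$ of $H$ with the function $t_u$. There is an induced copy of $D$ all of whose vertices have the same color $t$. We claim that $t$ is safe. Take a $t$-extension of $K$ with new points $b_1,\ldots,b_q$, where $q\leq l$. In the copy of $D$, choose distinct $u_1,\ldots,u_q$ such that, for $i\neq j$, we have $u_i\to u_j$ exactly when $b_i\in b_j$. Send $b_i$ to $e^+(\nd(b_i),u_i)$ if $b_i\in b_i$, and to $e^-(\nd(b_i),u_i)$ otherwise. Together with the identity on $K$, this is an injection. It preserves nodes, places, and loops, and by \eqref{eq:arc} it preserves the relations between distinct new points. Hence it is an embedding.
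\end{proof}

Safe functions for different sets $K$ need not agree with one another. Allowing several targets for each node lets us pass to a limit.

\begin{mylemma}\label{le:necessity}
If $\Psi$ is consistent with \NFO, then it is fulfilled by an arithmetical $\in$-graph.
\end{mylemma}
\begin{proof}
The theory $\NFO+\Psi$ is consistent, is finitely axiomatized, and has no finite model. By the arithmetical form of the completeness theorem \cite[\S72]{Kle52}, it has a model $N=(\omega,E)$ with $E$ arithmetical.\footnote{If equality is at first interpreted by a congruence, enumerate the least elements of its classes.} The relation $E$ is extensional. Let $c_1,\ldots,c_k$ be witnesses for $\Psi$ in $N$.

For each $m$, let $t_m$ be the first safe function for $K=[m]$, in a fixed coding of finite objects by numbers. It exists by Lemma~\ref{le:safe}. Safety is an arithmetical property, so the sequence $(t_m)$ is arithmetical. For $j\leq m$ and $A\subseteq[j]$, put
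\[
\TT_{m,j}(A):=\{t_m(A')\cap[j]\mid A'\subseteq[m],\ A'\cap[j]=A\}.
\]
For each fixed $m$, the maps $\TT_{m,0},\ldots,\TT_{m,m}$ are coherent target maps.

Now choose $\TT_0,\TT_1,\ldots$ in turn. Let $\TT_j$ be the first target map over $[j]$ for which infinitely many $m\geq j$ satisfy $\TT_{m,i}=\TT_i$ for all $i\leq j$. There is one, since there are only finitely many target maps over $[j]$. The resulting sequence is coherent. It is recursive in a finite jump of $(t_m)$, and hence arithmetical. So we have an arithmetical $\in$-graph.

To check fulfillment, let $j$ exceed all the $c_i$, and let $\bar b$ be an $l$-tuple in a $\TT_j$-extension $F$ of $[j]$. We may discard the new points that do not occur in $\bar b$. Pick $m\geq j$ with $\TT_{m,j}=\TT_j$. For each new point $b$ there is $A_b\subseteq[m]$ such that the node and the place of $b$ over $[j]$ are $A_b\cap[j]$ and $t_m(A_b)\cap[j]$. Enlarge $F$ by extending $([j],E)$ to $([m],E)$, and giving each new point $b$ the node $A_b$ and the place $t_m(A_b)$. The result is a $t_m$-extension of $[m]$ with at most $l$ new points, and it has $F$ as a substructure. By safety, $F$ embeds into $N$ by a map that fixes $\bar c$. Since $N\models\forall\bar y\,\theta(\bar c,\bar y)$ and $\theta$ is quantifier-free, $F\models\theta(\bar c,\bar b)$.
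\end{proof}

\subsection{Construction of the permutation}

We now go in the opposite direction.

\begin{mylemma}\label{le:construction}
If $\Psi$ is fulfilled by an arithmetical $\in$-graph, then every $\omega$-model of \NF has a permutation model that satisfies $\Psi$.
\end{mylemma}
\begin{proof}
Let the arithmetical graph $(E,(\TT_j)_{j\in\omega})$ fulfill $\Psi$ by means of $c_1,\ldots,c_k$.

Given $S\subseteq\omega$, consider the pairs $(j,Z)$ with $Z\in\TT_j(S\cap[j])$. By coherence, their characteristic strings form a subtree of the binary tree, and this subtree has an element on every level. Let $f(S)\subseteq\omega$ be its leftmost infinite branch. Then
\begin{equation}\label{eq:branch}
f(S)\cap[j]\in\TT_j(S\cap[j])\qquad\text{for all }j\in\omega.
\end{equation}
The branch is found by choosing, at each step, the first successor that has extensions on all later levels. So the relation $n\in f(S)$ is defined by an arithmetical formula with free variables $n$ and $S$.

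From now on we work in an $\omega$-model $M$. The variables $i$ and $n$ range over $\Nats$. All the sets and sequences defined below exist in $M$ by Lemma~\ref{le:subversion}, since each defining formula is stratified apart from the number variables.

\paragraph{Initialization phase.}
We first copy $(\omega,E)$ into $M$. Put $a_n:=\{\{n\},\emptyset\}$ and $W:=\{a_n\mid n\in\Nats\}$. The $a_n$ are distinct two-element sets, and neither member of $a_n$ has two elements. So $a_n\cap W=\emptyset$. Put
\[
d_n:=\{a_n\}\cup\{s\mid s\cap W=\{a_i\}\text{ for some }i\text{ with }i\,E\,n\}.
\]
Then $d_n\cap W=\{a_n\}$. Hence the $d_n$ are pairwise distinct, lie outside $W$, and satisfy
\[
d_i\in d_n\iff i\,E\,n.
\]
Let $C:=\{d_n\mid n\in\Nats\}$, and define the \textsc{trace} of a set $s$ as $\tr(s):=\{i\mid d_i\in s\}$.

\paragraph{Distribution phase.}
We now send every set outside $C$ to the place that $f$ assigns to its trace. Put
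\[
d'_n:=\{d_i\mid i\,E\,n\}\cup\{s\notin C\mid n\in f(\tr(s))\}.
\]
We have
\begin{equation}\label{eq:trace}
\tr(d'_n)=\tr(d_n)=\{i\mid i\,E\,n\}.
\end{equation}
Since $E$ is extensional, the sets $\{d_n,d'_n\}$ are pairwise disjoint. Let $\pi$ exchange $d_n$ and $d'_n$ for every $n$, and fix everything else. Then $\pi$ is a permutation of $M$, and by \eqref{eq:trace} it preserves traces. Consequently,
\begin{align}
d_i\in^\pi s&\iff i\in\tr(s)&&\text{for every }s,\label{eq:down}\\
s\in^\pi d_n&\iff n\in f(\tr(s))&&\text{for }s\notin C.\label{eq:up}
\end{align}
In particular, $d_i\in^\pi d_n$ holds exactly when $i\,E\,n$.

\medskip

It remains to check that $d_{c_1},\ldots,d_{c_k}$ are witnesses for $\Psi$ in $M^\pi$. Let $\bar b$ be any $l$-tuple. Choose $j\in\omega$ greater than all the $c_i$ and greater than every $n$ such that $d_n$ occurs in $\bar b$. Let $F$ be the substructure of $M^\pi$ consisting of $d_0,\ldots,d_{j-1}$ and the entries of $\bar b$, and identify $d_n$ with $n$. Every other element $s$ of $F$ lies outside $C$. By \eqref{eq:down} and \eqref{eq:up}, its node over $[j]$ is $\tr(s)\cap[j]$ and its place is $f(\tr(s))\cap[j]$. By \eqref{eq:branch}, $F$ is a $\TT_j$-extension of $([j],E)$. So $\theta(d_{c_1},\ldots,d_{c_k},\bar b)$ holds in $F$, and therefore in $M^\pi$.
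\end{proof}

We can now state the main result of this section.

\begin{mytheorem}\label{th:omega}
For every $\exists^*\forall^*$ sentence $\Psi$, stratified or not, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\Psi$ is consistent with \NFO;
\item $\Psi$ is fulfilled by an arithmetical $\in$-graph;
\item every $\omega$-model of \NF has a permutation model that satisfies $\Psi$;
\item $\Psi$ is consistent with \NF.
\end{enumerate}
In particular, assertion \textnormal{(I)} is true when restricted to $\omega$-models.
\end{mytheorem}
\begin{proof}
Lemma~\ref{le:necessity} gives (a)$\Rightarrow$(b), and Lemma~\ref{le:construction} gives (b)$\Rightarrow$(c). Facts~\ref{fa:HW} and~\ref{fa:perm} give (c)$\Rightarrow$(d). Finally, (d)$\Rightarrow$(a) holds because \NFO is a subtheory of \NF.
\end{proof}

\begin{mycorollary}\label{co:conservative}
\NF and \NFO prove the same $\forall^*\exists^*$ sentences.
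\end{mycorollary}

\begin{myremark}\label{re:dual}
The two theories do not prove the same $\exists^*\forall^*$ sentences. Consider the statement that there are $y$ and $u$ such that $u=\{y\}$, $u\in y$, and no member of $y$ has two elements. It is $\exists^*\forall^*$, and \NF proves it, with $y$ the set of all singletons.

On the other hand, it fails in the term model of \NFO \cite{For87}. Indeed, in any model of \NFO let $D_0:=\{\emptyset,V\}$, and let $D_{n+1}$ be the finite Boolean algebra generated by the sets $\{s\}$ and $B(s)$ with $s\in D_n$. Let $D$ be the union of this increasing sequence. Suppose that $x\in D_{n+1}$ has a member outside $D_n$. Then $x$ contains all sets outside $D_n$ that have the same node over $D_n$ as that member. So $x$ contains infinitely many elements of $D$ that have at least two members in $D$. It follows that every nonempty element of $D$ has a member in $D$, whence $D$ is extensional and is a model of \NFO. It also follows that, for witnesses $y$ and $u$ in $D$, if one of them lies in $D_{n+1}$, then the other lies in $D_n$. This leads to $u\in D_0$, which is impossible.
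\end{myremark}

\section{The two counterexamples}\label{se:false}

Let $\Delta(y,a,e)$ be the universal formula
\[
a\in y\ \wedge\ e\notin y\ \wedge\ \forall u\,(u\notin e)\ \wedge\ \forall u\forall v\,(u\in v\wedge v\in y\rightarrow u\in y).
\]
In a model of \NF, the formula $\exists a\exists e\,\Delta$ says that $y$ is a nonempty transitive set that does not contain $\emptyset$. We put
\begin{align*}
\Psi_{\ord}&:=\exists y\exists a\exists e\,\big(\Delta\ \wedge\ \text{$\in$ is irreflexive, transitive, and connected on $y$}\big),\\
\Psi_{\sng}&:=\exists y\exists a\exists e\,\big(\Delta\ \wedge\ \forall u\forall v\forall w\,(u\in y\wedge v\in u\wedge w\in u\rightarrow v=w)\big).
\end{align*}
Both sentences are unstratified, and both have prenex forms with prefix $\exists^3\forall^3$. Their negations are the sentences $\Phi_{\ord}$ and $\Phi_{\sng}$ of the Introduction.

\subsection{Transitive sets linearly ordered by membership}

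For $\Psi_{\ord}$ we can say exactly when a permutation model exists.

\begin{mylemma}\label{le:ord}
\NF proves that $\Diamond\Psi_{\ord}$ is equivalent to \Count.
\end{mylemma}
\begin{proof}
We argue in \NF. Suppose that $y,a,e$ are witnesses for $\Psi_{\ord}$ with respect to $\in^\pi$, and let $Y:=\pi(y)$. Then $Y$ is nonempty, and $\pi(v)$ is a nonempty subset of $Y$ for each $v\in Y$. For $u,v\in Y$ we have
\begin{equation}\label{eq:order}
u\in\pi(v)\iff\pi(u)\subsetneq\pi(v).
\end{equation}
The implication from left to right follows from transitivity and irreflexivity. For the converse, if $u\notin\pi(v)$, then $u=v$ or $v\in\pi(u)$, and in both cases $\pi(v)\subseteq\pi(u)$.

The right-hand side of \eqref{eq:order} is stratified, with $u$ and $v$ of the same type. So it defines a linear order $<$ on $Y$ that is a set. This order has no least element, and thus $Y$ is infinite. Moreover, $\pi(v)=\{u\in Y\mid u<v\}$ for $v\in Y$. The definition
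\[
G(\{v\}):=\pi^{-1}\big(\{u\in Y\mid u<v\}\big)\qquad(v\in Y)
\]
is stratified, so $G$ is a function, and $G(\{v\})=v$ for all $v\in Y$. Given $n\in\Nats$, the infinite set $Y$ has a subset $x$ of size $n$. Then $G$ maps $\{\{v\}\mid v\in x\}$ bijectively onto $x$, and so $Tn=n$.

Conversely, assume \Count. For $n\in\Nats$, put $d_n:=\{n\}$ and $d'_n:=\{d_m\mid m>n\}$. All these sets are distinct. By Lemma~\ref{le:subversion}, there is a permutation $\pi$ that exchanges $d_n$ and $d'_n$ for every $n$ and fixes everything else. It fixes $\emptyset$ and $y:=\{d_n\mid n\in\Nats\}$. The $\in^\pi$-members of $d_n$ are exactly the $d_m$ with $m>n$. Hence $y,d_0,\emptyset$ are witnesses for $\Psi_{\ord}$ with respect to $\in^\pi$.
\end{proof}

\subsection{Transitive sets of singletons}

Under \Count, a permutation can remove all witnesses for $\Psi_{\sng}$. We divide the universe into numbered regions and send each singleton to the region after that of its member. The numbering plays the part of the topological order in \cite{CU21}.

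\begin{mylemma}\label{le:kill}
$\NF+\Count$ proves $\Diamond\Phi_{\sng}$.
\end{mylemma}
\begin{proof}
For a natural number $n\geq1$ and any set $v$, put $c(n,v):=\{\langle0,v\rangle,\langle n,v\rangle\}$. This set has two elements, and it determines $n$ and $v$. Define $\rho\colon V\to\Nats$ by letting $\rho(x):=n$ if $x=c(n,v)$ for some $v$, and $\rho(x):=0$ if $x$ is not of this form. By Lemma~\ref{le:subversion}, $\rho$ is a set.

Let $\pi$ exchange $\{v\}$ and $c(\rho(v)+1,v)$ for every $v$, and fix everything else. These transpositions are disjoint and their definition is stratified, so $\pi$ is a permutation. If $\pi(u)=\{v\}$, then $u=c(\rho(v)+1,v)$, and therefore $\rho(u)=\rho(v)+1$.

Suppose that $y,a,e$ are witnesses for $\Psi_{\sng}$ with respect to $\in^\pi$. Then $\pi(y)$ is nonempty, and for each $u\in\pi(y)$ there is $v\in\pi(y)$ with $\pi(u)=\{v\}$. So the image of $\pi(y)$ under $\rho$ is a nonempty subset of $\Nats$ with no least element, a contradiction.
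\end{proof}

Next we build a model in which no permutation achieves this. Let $\Theta(y,z,\pi)$ be the formula
\[
y\neq\emptyset\ \wedge\ (\forall u\in y)(\exists v\in z)\ \pi(u)=\{v\}.
\]
It is stratified, with $v$ of type $0$, $u$ and $z$ of type $1$, and $y$ and $\pi$ of type $2$. If $\pi$ is a permutation of $M$ and $M\models\Theta(y,y,\pi)$, then $\pi^{-1}(y)$, any member of $y$, and $\pi^{-1}(\emptyset)$ are witnesses for $\Psi_{\sng}$ in $M^\pi$.

We write $M\prec_sM'$ if $M\subseteq M'$ and every stratified formula has the same truth value in $M$ and in $M'$ under every assignment in $M$. Distinct variables may receive the same value here. If $M\models\NF$ and $M\prec_sM'$, then $M'\models\NF$.

\begin{mylemma}\label{le:step}
For every $M\models\NF$ there is $M'$ with $M\prec_sM'$ such that, for every permutation $\pi$ of $M$, some $y\in M'$ satisfies $\Theta(y,y,\pi)$ in $M'$.
\end{mylemma}
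\begin{proof}
We use an ultrapower iterated along $\mathbb{Z}$ (cf.\ \cite[Section~6.5]{CK90}). Fix a nonprincipal ultrafilter $U$ on $\omega$, and let $P$ be the set of all sequences $p=(p_i)_{i\in\mathbb{Z}}$ of elements of $\omega$. Call a function on $P$, or a subset of $P$, \textsc{finitary} if it depends on finitely many coordinates only. Suppose that $X\subseteq P$ depends only on $p_{-m},\ldots,p_m$. We say that $p\in X$ holds \textsc{almost everywhere} if
\[
\text{for $U$-most $p_{-m}$, for $U$-most $p_{-m+1}$, \ldots, for $U$-most $p_m$,}\quad p\in X.
\]
This does not depend on the choice of $m$. It defines an ultrafilter in the Boolean algebra of finitary subsets of $P$, and this ultrafilter is invariant under the shift $S$ given by $(Sp)_i:=p_{i+1}$. Since $U$ is nonprincipal, $p_1<p_2$ holds almost everywhere.

The domain of $M'$ consists of the classes $[g]$ of finitary functions $g\colon P\to M$, modulo equality almost everywhere. We identify the elements of $M$ with the classes of the constant functions. Put $[g]\in_0[h]$ if $g(p)\in h(p)$ almost everywhere. \L o\'s's theorem holds for $(M',\in_0)$ with the usual proof, since a witness can be chosen to depend only on the coordinates on which the parameters depend. The map $\sigma[g]:=[g\circ S]$ is an automorphism of $(M',\in_0)$ that fixes $M$ pointwise.

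As the membership relation of $M'$ we take
\[
x\in'y\quad:\Longleftrightarrow\quad x\in_0\sigma y.
\]
If $\varphi$ is stratified and its free variables have types $\tau_1,\ldots,\tau_q$, then
\begin{equation}\label{eq:twist}
(M',\in')\models\varphi(b_1,\ldots,b_q)\iff(M',\in_0)\models\varphi(\sigma^{\tau_1}b_1,\ldots,\sigma^{\tau_q}b_q).
\end{equation}
This follows by induction on $\varphi$. It holds for atoms because $\sigma$ is an automorphism, and it passes through quantifiers because each power of $\sigma$ is a bijection. Since $\sigma$ fixes $M$, \eqref{eq:twist} and \L o\'s's theorem give $M\prec_s(M',\in')$.

Now let $\pi$ be a permutation of $M$. By recursion in the metatheory, define elements of $M$ by
\[
Y_0:=V,\qquad Y_{n+1}:=\{u\mid(\exists v\in Y_n)\ \pi(u)=\{v\}\}\qquad(n\in\omega).
\]
Each step is an instance of stratified comprehension with parameters $Y_n$ and $\pi$. The sequence itself need not belong to $M$. By induction, each $Y_n$ is nonempty, as $\pi$ is onto, and $Y_{n+1}\subseteq Y_n$. Hence
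\begin{equation}\label{eq:approx}
M\models\Theta(Y_m,Y_n,\pi)\qquad\text{whenever }n<m.
\end{equation}
Let $y$ be the class of the function $p\mapsto Y_{p_0}$. Then $\sigma^iy$ is the class of $p\mapsto Y_{p_i}$. By \eqref{eq:twist} and \L o\'s's theorem, $(M',\in')\models\Theta(y,y,\pi)$ if and only if $M\models\Theta(Y_{p_2},Y_{p_1},\pi)$ almost everywhere. The latter follows from \eqref{eq:approx}, because $p_1<p_2$ almost everywhere.
\end{proof}

The new model has new permutations, so we repeat the construction.

\begin{mylemma}\label{le:chain}
For every $M\models\NF$ there is $M^*$ with $M\prec_sM^*$ such that every permutation model of $M^*$ satisfies $\Psi_{\sng}$.
\end{mylemma}
\begin{proof}
Let $M_0:=M$, obtain $M_{n+1}$ from $M_n$ by Lemma~\ref{le:step}, and let $M^*$ be the union of this chain. Subformulae of stratified formulae are stratified, so the usual proof of the elementary chain theorem gives $M_n\prec_sM^*$ for every $n$.

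Let $\pi$ be a permutation of $M^*$, and choose $n$ with $\pi\in M_n$. Being a permutation is a stratified property, so $\pi$ is a permutation of $M_n$. Hence $M_{n+1}\models\Theta(y,y,\pi)$ for some $y$. Since $\Theta(y,z,\pi)$ is stratified, $M^*\models\Theta(y,y,\pi)$ as well, and so $(M^*)^\pi\models\Psi_{\sng}$.
\end{proof}

Lemmas~\ref{le:ord}, \ref{le:kill}, and~\ref{le:chain} together refute the conjecture.

\begin{mytheorem}\label{th:false}
The $\forall^3\exists^3$ sentences $\Phi_{\sng}$ and $\Phi_{\ord}$ are not decided by \NF. Neither $\Diamond\Phi_{\sng}$ nor $\Diamond\neg\Phi_{\ord}$ is provable in \NF, or in any consistent extension of \NF by stratified sentences. Thus assertions \textnormal{(C)} and \textnormal{(I)} are both false.
\end{mytheorem}
\begin{proof}
By Fact~\ref{fa:HW}, $\NF+\Count$ has a model. By Lemmas~\ref{le:kill} and~\ref{le:ord} and Fact~\ref{fa:perm}, each of $\Phi_{\sng}$ and $\neg\Phi_{\ord}$ is therefore consistent with \NF.

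Now let $M$ be any model of \NF, and let $M^*$ be as in Lemma~\ref{le:chain}. It satisfies the same stratified sentences as $M$, and it falsifies $\Diamond\Phi_{\sng}$. By Lemma~\ref{le:kill}, it falsifies \Count. By Lemma~\ref{le:ord}, it then falsifies $\Diamond\neg\Phi_{\ord}$ too. This proves the unprovability claims.

Finally, $M^*$ is one of its own permutation models. So it satisfies $\neg\Phi_{\sng}$ and $\Phi_{\ord}$, and neither sentence is decided by \NF.
\end{proof}

For $\Phi_{\ord}$, the obstacle is not peculiar to permutations. No relative consistency proof that can be carried out in \NF shows that this sentence is unprovable.

\begin{mycorollary}
\NF does not prove $\Con(\NF)\rightarrow\Con(\NF+\neg\Phi_{\ord})$.
\end{mycorollary}
\begin{proof}
By Lemma~\ref{le:ord}, applied to the identity permutation, and by Fact~\ref{fa:Orey}, the theory $\NF+\neg\Phi_{\ord}$ proves $\Con(\NF)$. If \NF proved the implication, this consistent theory would prove its own consistency, contrary to G\"odel's second incompleteness theorem.
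\end{proof}

\section{Concluding remarks}\label{se:conclusion}

We have shown that the permutation method is incomplete for $\forall^*\exists^*$ sentences, both as a way of proving consistency and as a way of proving independence. Over $\omega$-models it is complete for independence, and this identifies the $\forall^*\exists^*$ theorems of \NF with those of \NFO.

We do not know whether (C) also becomes true over $\omega$-models. By Lemma~\ref{le:kill}, the sentence $\Phi_{\sng}$ is not a counterexample there. Remark~\ref{re:dual} shows that consistency with \NFO cannot be the right criterion for this question.

It would also be interesting to describe, in terms of $\in$-graphs, the $\exists^*\forall^*$ sentences $\Psi$ for which \NF itself proves $\Diamond\Psi$. The proof of Lemma~\ref{le:construction} moves natural numbers freely between types, and Lemma~\ref{le:ord} shows that this cannot always be avoided.

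\end{document}
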